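\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newenvironment{enmalph}{\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]}{\end{enumerate}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\brd}[2]{\underbrace{#1\cdots}_{#2}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathbf d}
\newcommand{\Td}{\mathbf T_{\mathbf d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
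\newcommand{\wh}{\widehat}

\begin{document}

\title{The Tits conjecture relative to a parabolic subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tits conjecture, proved by Crisp and Paris, describes the subgroup of an Artin group generated by proper powers of its standard generators. We allow the exponent~$1$ as well, so that the subgroup contains an arbitrary standard parabolic subgroup. We prove that it is the semidirect product of this parabolic subgroup and the obvious right-angled Artin group if and only if no edge labeled~$3$ carries the exponents $\{1,2\}$ or~$\{1,3\}$. Under this condition we decide when the subgroup has the Artin presentation predicted by rank two, and we show that the corresponding monoid always has it, as conjectured by Berenstein, Greenstein and Li. Without this condition their conjecture is false, and there are minimal counterexamples of every rank at least three.
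\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In this paper we study the relations among powers of the standard generators of an Artin group, or of an Artin monoid, when some of the exponents are equal to~$1$.

Let $M=(m_{ij})_{i,j\in I}$ be a Coxeter matrix over a finite set~$I$, and let $\Br^+(M)\subset\Br(M)$ be its Artin monoid and Artin group, with generators~$T_i$. Fix $\dd=(d_i)_{i\in I}\in\ZZ_{>0}^I$. If all $d_i\ge2$, then the $T_i^{d_i}$ generate a right-angled Artin group whose defining relations are the commutations given by $m_{ij}=2$. For squares this was conjectured by Tits, and it was proved in general by Crisp and Paris~\cite{CP}. Once the exponent~$1$ is allowed, the subgroup contains a whole Artin group of arbitrary type.

\begin{problem}\label{prob:main}
Describe the subgroup $G_\dd\subset\Br(M)$ and the submonoid of $\Br^+(M)$ generated by the $T_i^{d_i}$, $i\in I$.
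\end{problem}

Berenstein, Greenstein and Li~\cite[\S4.3]{BGL} found all braid relations satisfied by pairs of these elements. They are recorded by the Coxeter matrix $M(\dd)$ with entries
\[
m_{ij}(\dd)=\begin{cases}
m_{ij},& m_{ij}\le2\text{ or }d_id_j=1,\\
2d_id_j,& m_{ij}=3,\ d_id_j\in\{2,3\},\\
\infty,&\text{otherwise}.
\end{cases}
\]
Thus $\wh T_i\mapsto T_i^{d_i}$ defines the \emph{Tits homomorphism} $\Td:\Br^+(M(\dd))\to\Br^+(M)$, which extends to Artin groups. It is conjectured in~\cite{BGL}, and again in~\cite{BGL2}, that every Tits homomorphism of monoids is injective.

We call $\dd$ \emph{resonant} if the middle case above occurs for some $i,j$, and \emph{non-resonant} otherwise. Throughout, we set
\[
J=\{i\in I: d_i=1\},\qquad K=I\setminus J,\qquad J_k=\{j\in J: m_{jk}=2\},\quad k\in K,
\]
and $\Br_J(M)$ is the subgroup generated by the $T_j$, $j\in J$. Let $\Omega$ be the (usually infinite) set of all conjugates $gT_k^{d_k}g^{-1}$ with $k\in K$ and $g\in\Br_J(M)$. Our first result is a relative form of the Tits conjecture, with the best possible hypothesis on~$\dd$.

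\begin{theorem}[\S\ref{subs:raag}]\label{thm:A}
Let $M$ be any Coxeter matrix and let $R\subset\Br(M)$ be the subgroup generated by~$\Omega$. Then
\[
R=\la\,\Omega\mid tt'=t't\ \text{ for all }t,t'\in\Omega\text{ which commute in }\Br(M)\,\ra
\]
if and only if $\dd$ is non-resonant. In that case $G_\dd=R\rtimes\Br_J(M)$, and $\Omega$ is isomorphic to $\bigsqcup_{k\in K}\Br_J(M)/\Br_{J_k}(M)$ as a $\Br_J(M)$-set.
\end{theorem}

Elements of $\Omega$ may commute for reasons which are not visible in rank two, and we determine exactly when this happens. Let $D_n$, $n\ge3$, be the Coxeter graph on $\{1,\dots,n\}$ with edges $\{i,i+1\}$, $i\le n-2$, and $\{n-2,n\}$, all labeled~$3$. In particular, $D_3$ is $A_3$ with middle vertex~$1$. Given $L\subset I$ and $k\in I\setminus L$, a \emph{fork at $k$ in~$L$} is a full subgraph of type $D_n$, $n\ge3$, of the Coxeter graph whose vertex~$1$ is~$k$ and whose other vertices lie in~$L$.

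\begin{theorem}[\S\ref{subs:forks}]\label{thm:B}
Let $\dd$ be non-resonant. Then $\Td:\Br(M(\dd))\to\Br(M)$ is injective if and only if there is no fork in~$J$ at any $k\in K$.
\end{theorem}

For monoids, forks cause no additional relations.

\begin{theorem}[\S\ref{subs:inj}]\label{thm:C}
For any~$M$ and any non-resonant~$\dd$, the Tits homomorphism $\Td:\Br^+(M(\dd))\to\Br^+(M)$ is injective.
\end{theorem}

\begin{example}
Let $M=A_n$ and let $\dd$ be non-resonant. Then $\Td$ is injective on groups if and only if $\dd$ has no three consecutive entries $1,d,1$ with $d>1$. In $\Br(A_3)$ the elements $T_1,T_2^4,T_3$ generate the free product of the monoids $\ZZ_{\ge0}^2$ and $\ZZ_{\ge0}$, although $T_1T_2^4T_1^{-1}$ commutes with $T_3T_2^4T_3^{-1}$.
\end{example}

Each of the two kinds of resonance can destroy injectivity, so the conjecture of~\cite{BGL} is false in general.

\begin{theorem}[\S\ref{subs:res}]\label{thm:D}
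The Tits homomorphism of monoids is not injective if
\begin{enmalph}
\item $M=D_n$, $n\ge3$, and $\dd=(2,1,\dots,1)$;
\item $M=A_3$ and $\dd=(3,1,1)$.
\end{enmalph}
In case {\rm(a)} it is injective on every proper parabolic submonoid.
\end{theorem}

\begin{corollary}
Let $\mathcal D\subset\ZZ_{>0}$. All Tits homomorphisms of monoids with exponents in~$\mathcal D$ are injective if and only if $1\notin\mathcal D$ or $\mathcal D\cap\{2,3\}=\emptyset$.
\end{corollary}

Tits homomorphisms are compositions of standard homomorphisms in the sense of~\cite{BGL}. Hence Theorem~\ref{thm:D} also refutes the expectation in~\cite[\S1]{BGL} that injectivity of such compositions is detected in rank two, as well as the general injectivity conjecture of~\cite[\S1]{BGL2}. On the other hand, resonant Tits homomorphisms can be injective, the basic example being $\Br^+(B_n)\to\Br^+(A_n)$ (\cite{Cri}). The following part of Problem~\ref{prob:main} is not solved here.

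\begin{problem}
Find all resonant $\dd$ for which $\Td$ is injective.
\end{problem}

The non-resonant cases with $J,K\ne\emptyset$ which were established in~\cite{BGL} are those of rank two with label $3$, $4$ or~$6$, and those which follow from~\cite{CP} by factorization. Other extensions of~\cite{CP} concern finite families of proper powers. L\"onne~\cite{Lo} treated band generators of braid groups, Koberda~\cite{Ko} large powers of mapping classes, and Jankiewicz and Schreve~\cite{JS} large powers of centers of parabolic subgroups. Theorem~\ref{thm:A} requires one fixed exponent, as small as~$2$ or~$4$, to work for an infinite family of conjugates.

We use the action of $\Br(M)$ by spherical twists on complexes over a zigzag algebra (\cite{KS,HK,HL}). The complex attached to $gT_kg^{-1}$, $g\in\Br_J(M)$, contains the projective module $P_k$ exactly once, so its endomorphism of degree two acts with rank at most one on all the relevant Hom complexes. As a result, every cancellation in a product of powers of twists is governed by a triangulated polygon, each edge of which absorbs at most one twist (Lemma~\ref{lem:polygon}). Counting edges produces the exponent~$4$. In Theorems~\ref{thm:A} and~\ref{thm:B} we return from complexes to the Artin group by the faithfulness theorem of the recent preprint~\cite{OAI}, stated below as Theorem~\ref{thm:faithful}. Theorems~\ref{thm:C} and~\ref{thm:D} do not depend on that theorem.

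Section~\ref{sec:prelim} contains the background and two lemmata on centralizers and roots. The key result on products of twists is proved in Section~\ref{sec:twists}. We apply it to groups in Section~\ref{sec:groups} and to monoids in Section~\ref{sec:monoids}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Artin monoids and groups}\label{subs:artin}
Both $\Br^+(M)$ and $\Br(M)$ are defined by the relations $\brd{T_iT_j}{m_{ij}}=\brd{T_jT_i}{m_{ij}}$, $m_{ij}<\infty$. The monoid embeds into the group (\cite{Par}). We write $g\mapsto\bar g$ for the projection onto the Coxeter group $W=\la s_i:i\in I\ra$. For $L\subset I$ we have the parabolic subobjects $\Br_L^+(M)$, $\Br_L(M)$ and $W_L$, which are the Artin monoid, Artin group and Coxeter group of the corresponding submatrix. For $k\in I\setminus L$ we put $L_k=\{j\in L:m_{jk}=2\}$.

We need three facts from~\cite{BrSa}.
\begin{itemize}[leftmargin=*]
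\item[-] If $x\in\Br^+(M)$ is left divisible by $T_i$ and $T_j$, $i\ne j$, then $m_{ij}<\infty$ and $x$ is left divisible by $\brd{T_iT_j}{m_{ij}}$.
\item[-] If $M$ is irreducible and $W$ is infinite, then $\Br^+(M)$ has trivial center.
\item[-] If $M$ is irreducible and $W$ is finite, with Coxeter number~$h$, then the $h$th power of the product of all the~$T_i$, taken in any order, is the central element $T_{w_\circ}^2$.
\end{itemize}

The right-angled Artin group $R(\Gamma)$ of a possibly infinite graph~$\Gamma$ has a generator $t_\omega$ for each vertex~$\omega$, and generators joined by an edge commute. Every $x\ne1$ in $R(\Gamma)$ has a \emph{reduced} expression $t_{\omega_1}^{l_1}\cdots t_{\omega_N}^{l_N}$. This means that $N\ge1$, all $l_r\ne0$, and between any two occurrences of a vertex there is a different vertex which is not joined to it. Two positive words are equal in $R(\Gamma)$ only if they are related by a sequence of the defining commutations.

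\subsection{Retractions onto parabolic subgroups}
Fix $L\subset I$. Given a word $T_{i_1}^{\pm1}\cdots T_{i_n}^{\pm1}$, let $w_t$ be the shortest element of $W_Ls_{i_1}\cdots s_{i_t}$. For each~$t$, either $w_t=w_{t-1}s_{i_t}$, or $w_t=w_{t-1}$ and $w_ts_{i_t}w_t^{-1}=s_l$ with $l\in L$. In the first case delete the $t$th letter. In the second case replace it by $T_l^{\pm1}$, keeping the exponent.

\begin{proposition}[\cite{ChP,BP}]
This rule defines a map of sets $\rho_L:\Br(M)\to\Br_L(M)$ which is the identity on $\Br_L(M)$.
\end{proposition}

\begin{lemma}\label{lem:central}
Let $g\in\Br_L(M)$ and $k\in I\setminus L$.
\begin{enmalph}
\item If $g$ commutes with $T_k$, then $g\in\Br_{L_k}(M)$.
\item If $gT_kg^{-1}$ commutes with $T_l$, where $l\notin L\cup\{k\}$, then $m_{kl}=2$ and $g\in\Br_{L_l}(M)\Br_{L_k}(M)$.
\end{enmalph}
\end{lemma}
\begin{proof}
Write $g$ as a word in the $T_j^{\pm1}$, $j\in L$. For~(a), apply $\rho_L$ to the word $T_kgT_k^{-1}$, which represents~$g$. Its first and last letters are deleted, and in between $w_t\in s_kW_L$. So each resulting letter $T_l^{\pm1}$ satisfies $s_ks_ls_k\in W_L$, that is, $l\in L_k$.

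For~(b), put $y=gT_kg^{-1}$ and $L'=(L\cup\{k\})_l$. By~(a), $y\in\Br_{L'}(M)$. Since $\bar y\notin W_L$, we have $k\in L'$, that is, $m_{kl}=2$. Apply $\rho_{L'}$ to the word $gT_kg^{-1}$. Along~$g$ all $w_t$ lie in~$W_L$, so $g$ is replaced by some $g'\in\Br_{L_l}(M)$. As $W_{L'}\bar gs_k=W_{L'}\bar g$, the middle letter survives, and afterwards the $w_t$ repeat in reverse order. The middle letter remains~$T_k$, because no $W_L$-conjugate of~$s_k$ lies in~$W_L$. Thus $y=g'T_kg'^{-1}$, and $g'^{-1}g\in\Br_{L_k}(M)$ by~(a).
\end{proof}

\subsection{Zigzag algebras}\label{subs:zigzag}
We recall the construction of Heng and Licata~\cite[\S\S4--5]{HL}, which extends~\cite{KS,HK}. The edge objects are chosen as in~\cite[\S2]{OAI}. Enlarge $I$ to $\tilde I=I\sqcup\{o,o'\}$, where $m_{io}=m_{io'}=3$ for $i\in I$ and $m_{oo'}=2$.

For each edge with label $4\le m<\infty$ take a Temperley--Lieb--Jones category. It has self-dual simple objects $F_0=\one,F_1,\dots,F_{m-2}$, and
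\begin{equation}\label{eq:fusion}
F_r\otimes F_1\cong F_{r-1}\oplus F_{r+1},\quad 1\le r\le m-2,\qquad F_{m-1}=0.
\end{equation}
Let $\mathcal C$ be the Deligne product of these categories. For $m=2$ put $F_0=\one$, $F_1=0$; for $m=3$ put $F_0=F_1=\one$, $F_2=0$; for $m=\infty$ put $F_r=\one^{\oplus(r+1)}$. For $i\ne j\in\tilde I$ let $V_{ij}$ be the object $F_1$ of the pair~$\{i,j\}$. The category $\mathcal C$ is $\CC$-linear and semisimple, $\one$ is simple, and tensor products of non-zero objects are non-zero. If all $m_{ij}\in\{2,3,\infty\}$, then $\mathcal C$ is just the category of finite dimensional vector spaces.

The \emph{zigzag algebra} $Z=\bigoplus_{i,j\in\tilde I}Z_{ij}$ is a graded algebra in~$\mathcal C$ with orthogonal idempotents~$e_i$ and $Z_{ij}=e_iZe_j$. Here $Z_{ii}=\one e_i\oplus\one\epsilon_i$ with $\epsilon_i$ of degree~$2$, while $Z_{ij}=V_{ij}$ has degree~$1$ for $i\ne j$. The product $Z_{ij}\otimes Z_{ji}\to\one\epsilon_i$ is the evaluation, and all other products of components of positive degree vanish. We call this grading \emph{internal}. The shift $\la1\ra$ raises it by one, and $[1]$ lowers the cohomological degree by one. The \emph{level} is the sum of the internal and cohomological degrees.

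Put $P_i=Ze_i$, $Q_i=e_iZ$ and $B_i=P_i\otimes Q_i$. Let $\mathcal K$ be the homotopy category of bounded complexes of finite sums of modules $P_i\otimes U\la a\ra$, where $U\in\mathcal C$. Multiplication and its dual give complexes of bimodules
\[
\TT_i=[B_i\to Z],\qquad \TT_i^{-1}=[Z\to B_i\la-2\ra],
\]
with $Z$ in cohomological degree~$0$. For a word~$g$ in the $T_i^{\pm1}$, let $\TT_g$ be the corresponding tensor product over~$Z$. The following facts are standard (see \cite{KS,ST,HL} and \cite[\S2]{OAI}).
\begin{enumerate}[label={\rm(Z\arabic*)},leftmargin=*]
\item The complexes $\TT_i$ and $\TT_i^{-1}$ are mutually dual and, up to homotopy, mutually inverse. The rule $gX=\TT_g\otimes_ZX$ defines an action of $\Br(M)$ on isomorphism classes in~$\mathcal K$.
\item $\TT_i\otimes_ZP_i\simeq P_i\la2\ra[1]$ and $Q_i\otimes_Z\TT_i\simeq Q_i\la2\ra[1]$.
\item Let $X^\vee$ be the $Z$-dual of $X\in\mathcal K$. Then $\Hom_{\mathcal C}(\one,X^\vee\otimes_ZY)$ is the complex of module maps from $X$ to~$Y$. Composition followed by the trace $\epsilon_i\mapsto1$ is a perfect pairing between the complexes $X^\vee\otimes_ZY$ and $Y^\vee\otimes_ZX$.
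\item The element $gT_ig^{-1}$ maps $Y$ to the cone of the evaluation $X\otimes X^\vee\otimes_ZY\to Y$, where $X=gP_i$. So its action depends only on the isomorphism class of~$gP_i$.
\end{enumerate}

The next result is used only in Section~\ref{sec:groups}. It is the case $X=\emptyset$ of the equality $H(S,1)=A_X$ stated in~\cite[\S1.2]{OAI} and proved in that paper, where our vertex~$o$ is called~$f$.

\begin{theorem}[\cite{OAI}]\label{thm:faithful}
If $g\in\Br(M)$ and $gP_o\simeq P_o$, then $g=1$.
\end{theorem}

\subsection{Roots and forks}\label{subs:roots}
Let $\mathcal R$ be the Grothendieck ring of~$\mathcal C$, which is commutative, and let $\mathcal R_+$ be the set of classes of objects. On the free $\mathcal R$-module with basis $a_i$, $i\in\tilde I$, define a symmetric form by $(a_i,a_i)=2$ and $(a_i,a_j)=-[V_{ij}]$. Let $\chi$ be the Euler characteristic in which a component of level~$l$ has the sign~$(-1)^l$. Then $(a_i,a_j)=\chi(Z_{ij})$, and $\TT_i^{\pm1}$ acts on the classes $a_j=[P_j]$ by the reflection $x\mapsto x-(a_i,x)a_i$. So $W$ acts by isometries and
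\begin{equation}\label{eq:euler}
\chi(e_i\TT_ge_j)=(a_i,\bar ga_j).
\end{equation}
If $\ell(ws_i)>\ell(w)$, then all coordinates of $wa_i$ lie in~$\mathcal R_+$. Indeed, the usual induction (\cite[\S5.4]{Hum}) reduces this to rank two, where the coordinates are of the form~$[F_r]$ by~\eqref{eq:fusion}.

\begin{lemma}\label{lem:roots}
Let $L\subset I$, $k\in I\setminus L$ and $w\in W_L$.
\begin{enmalph}
\item If $(a_k,wa_k)\in\{0,1\}$, then $m_{jk}=3$ for some $j\in L$.
\item If $(a_k,wa_k)=0$, then there is a fork at $k$ in~$L$.
\end{enmalph}
\end{lemma}
\begin{proof}
Take a shortest $w=s_{j_n}\cdots s_{j_1}\in W_L$ with the given value of $(a_k,wa_k)$. Then $n\ge1$ and $wa_k=a_k+\sum_t\lambda_ta_{j_t}$, where
$\lambda_t=-(s_{j_1}\cdots s_{j_{t-1}}a_{j_t},a_k)\in\mathcal R_+$.
No $\lambda_t$ is zero, since otherwise $s_{j_t}$ could be omitted. We have
\[
\sum_{1\le t\le n}\lambda_t[V_{kj_t}]=2-(a_k,wa_k)\in\{1,2\}.
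\]
Put $j=j_1$. The first summand is $[V_{kj}]^2\ne0$. It equals $1+[F_2]$ with $F_2\not\cong\one$ simple if $4\le m_{kj}<\infty$, and it equals~$4$ if $m_{kj}=\infty$. Hence $m_{kj}=3$, which proves~(a).

For~(b) we use induction on~$|L|$. The other summands add up to~$1$, so $j_t\in L_k$ for all $t>1$ but one. By minimality the exception is $t=n$. Put $j'=j_n$ and $v=s_{j_{n-1}}\cdots s_{j_2}\in W_{L_k}$. Then
\[
\lambda_n=-(a_{j'},a_k+va_j),\qquad \lambda_n[V_{kj'}]=1.
\]
If $j'\ne j$, then $\lambda_n\in[V_{kj'}]+[V_{jj'}]+\mathcal R_+$. This forces $m_{kj'}=3$ and $m_{jj'}=2$, so $\{k,j,j'\}$ is a fork. If $j'=j$, then $1=\lambda_n=1-(a_j,va_j)$. By induction there is a fork at $j$ in~$L_k$, and adjoining~$k$ gives a fork at $k$ in~$L$.
\end{proof}

\section{Products of powers of twists}\label{sec:twists}

\subsection{Pairs and their preorder}
A \emph{pair} of \emph{type}~$k$ is $\alpha=(g,k)$, where $k\in\tilde I\setminus J$ and $g$ is a word in the $T_j^{\pm1}$, $j\in J$. Put
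\[
P_\alpha=\TT_g\otimes_ZP_k,\qquad Q_\alpha=Q_k\otimes_Z\TT_{g^{-1}}\cong P_\alpha^\vee,
\]
and $T_\alpha=gT_kg^{-1}$ if $k\in K$. Two pairs are \emph{equivalent} if they have the same type and $P_\alpha\simeq P_\beta$. For $\beta=(g',l)$ let
\[
E(\alpha,\beta)=Q_\alpha\otimes_ZP_\beta=e_k\TT_{g^{-1}g'}e_l,
\]
and let $H(\alpha,\beta)$ be the cohomology of this complex. It depends only on the equivalence classes of $\alpha$ and~$\beta$. By~(Z3), it vanishes if and only if $H(\beta,\alpha)$ does.

The complex $\TT_{g^{-1}g'}$ consists of one copy of~$Z$ and of shifted bimodules $P_j\otimes U\otimes Q_{j'}$ with $j,j'\in J$. The latter are annihilated by $\epsilon_k$ on the left and by $\epsilon_l$ on the right. So if $k\ne l$, then $\epsilon_k$ and $\epsilon_l$ act on $E(\alpha,\beta)$ by zero. If $k=l$, then both the left and the right action of $\epsilon_k$ are equal to~$\iota\theta$, where
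\[
\theta:E(\alpha,\beta)\to\one,\qquad \iota:\one\to E(\alpha,\beta)
\]
are the projection onto $\one e_k\subset Z_{kk}$ and the inclusion of $\one\epsilon_k\subset Z_{kk}$. As $\iota\theta$ is a chain map supported in cohomological degree zero, so are $\theta$ and~$\iota$.

We write $\alpha\preceq\beta$ if $\alpha$ and $\beta$ have the same type and $H(\theta)\ne0$ on $H(\alpha,\beta)$.

\begin{lemma}\label{lem:order}
\begin{enmalph}
\item The relation $\preceq$ is transitive. If $\alpha\preceq\beta\preceq\alpha$, then $\alpha$ and $\beta$ are equivalent.
\item For pairs of the same type, $H(\iota):\one\to H(\alpha,\beta)$ is non-zero if and only if $\beta\preceq\alpha$.
\item $(1,k)\preceq(u,k)$ for every positive word~$u$.
\end{enmalph}
\end{lemma}
\begin{proof}
A complex $P_\alpha$ of type~$k$ contains $P_k$ exactly once. By~(Z3), $\alpha\preceq\beta$ means that there is a chain map $P_\alpha\to P_\beta$ of bidegree zero whose component $P_k\to P_k$ is the identity. Such maps are closed under composition and are not null-homotopic. Since $P_\alpha$, like $P_k$, has endomorphism ring $\CC$ in~$\mathcal K$, we get~(a). Under the pairing in~(Z3), the map $\iota$ for $(\alpha,\beta)$ is adjoint to the map $\theta$ for $(\beta,\alpha)$, which gives~(b). For~(c), use the inclusion of complexes $Z\to\TT_u$.
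\end{proof}

\subsection{Triangulated polygons}\label{subs:polygon}
By~(Z2) and induction on~$n>0$, there are homotopy equivalences
\[
\TT_k^{n}\simeq[B_k\la2n-2\ra\to\cdots\to B_k\la2\ra\to B_k\to Z],\qquad
\TT_k^{-n}\simeq[Z\to B_k\la-2\ra\to\cdots\to B_k\la-2n\ra].
\]
For degree reasons, each map between two copies of $B_k$ is a linear combination of $\epsilon_k\otimes1$ and $1\otimes\epsilon_k$. Let $\alpha=(g,k)$ with $k\in K$. Conjugate these complexes by~$\TT_g$, and replace the term $\TT_g\otimes_Z\TT_{g^{-1}}$ by~$Z$ using a homotopy equivalence. Omitting shifts, we find that $T_\alpha^{\pm n}$ acts by the total complex of
\begin{equation}\label{eq:model}
\begin{aligned}
\TT_\alpha^{(n)}&=[P_\alpha\otimes Q_\alpha\to\cdots\to P_\alpha\otimes Q_\alpha\to Z],\\
\TT_\alpha^{(-n)}&=[Z\to P_\alpha\otimes Q_\alpha\to\cdots\to P_\alpha\otimes Q_\alpha],
\end{aligned}
\end{equation}
respectively, with $n$ copies of $P_\alpha\otimes Q_\alpha$. We number the terms by their distance from~$Z$.

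Fix pairs $\alpha_0,\dots,\alpha_{N+1}$, where $\alpha_1,\dots,\alpha_N$ have types in~$K$, and non-zero integers $n_1,\dots,n_N$. We apply the word ``type'' and the relation $\preceq$ to an index~$r$ by way of~$\alpha_r$. Consider the complex
\[
\mathcal X=Q_{\alpha_0}\otimes_Z\TT_{\alpha_1}^{(n_1)}\otimes_Z\cdots\otimes_Z\TT_{\alpha_N}^{(n_N)}\otimes_ZP_{\alpha_{N+1}}.
\]
A \emph{state} $\nu=(\nu_1,\dots,\nu_N)$, $0\le\nu_r\le|n_r|$, selects one term in each factor. Put
\[
S(\nu)=\{0,N+1\}\cup\{r:\nu_r>0\}.
\]
The summand $E_\nu$ of $\mathcal X$ selected by~$\nu$ is the tensor product of the $E(\alpha_r,\alpha_{r'})$ over all consecutive elements $r<r'$ of~$S(\nu)$. Its cohomology $H_\nu$ is the corresponding product of the $H(\alpha_r,\alpha_{r'})$.

\begin{lemma}\label{lem:polygon}
The complex $\mathcal X$ is homotopy equivalent to $\bigoplus_\nu H_\nu$ with a differential which is a sum of maps $f:H_\nu\to H_{\nu'}$ of the following two kinds.

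A map of the first kind is a multiple of $H(\iota\theta)$ applied to one tensor factor.

For a map of the second kind, $S(\nu')$ is obtained from $S(\nu)$ by replacing consecutive elements $b_0<\dots<b_p$ with $c_0<\dots<c_q$. Here $c_0=b_0$, $c_q=b_p$, $p+q\ge3$, and $n_{b_i}>0>n_{c_j}$ for $0<i<p$, $0<j<q$. The $(p+q)$-gon bounded by these two paths has a triangulation in which some edges (sides or diagonals) are \emph{attached}, each to one of its ends, so that:
\begin{enmalph}
\item exactly $\nu_{b_i}-1$ edges are attached to $b_i$ for $0<i<p$, and exactly $\nu'_{c_j}-1$ edges are attached to $c_j$ for $0<j<q$;
\item the ends of an attached edge have the same type, and the ends of an attached diagonal are incomparable under~$\preceq$;
\item if a side $b_ib_{i+1}$ is attached, then $f$ factors through $H(\theta)$ on the corresponding factor of~$H_\nu$; if a side $c_jc_{j+1}$ is attached, then $f$ factors through $H(\iota)$ on the corresponding factor of~$H_{\nu'}$.
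\end{enmalph}
\end{lemma}
\begin{proof}
The differential of $\mathcal X$ is $\partial+\delta$, where $\partial$ preserves each $E_\nu$ and $\delta$ is a sum of \emph{moves}. A move at~$r$ lowers $\nu_r$ by one if $n_r>0$ and raises it by one if $n_r<0$. There are three possibilities. A \emph{deletion} removes $r$ from $S(\nu)$ and merges the two adjacent tensor factors. An \emph{insertion} adds $r$ to $S(\nu)$ and splits one factor in two. An \emph{$\epsilon$-move} applies a multiple of $\iota\theta$ to one of the two factors adjacent to~$r$, and the ends of that factor have the same type.

By semisimplicity, each $E=E(\alpha_r,\alpha_{r'})$ has a bigraded decomposition $\partial E'\oplus H'\oplus E'$ with $\ker\partial=\partial E'\oplus H'$. If $r\preceq r'$, choose $E'\subset\ker\theta$. If $r'\preceq r$, choose $H'$ to contain the image of~$\iota$, which is possible by Lemma~\ref{lem:order}(b). Let $\mathsf i$ and $\mathsf p$ be the inclusion of and the projection onto $H'\cong H(\alpha_r,\alpha_{r'})$. Let $\mathsf s$ be the inverse of $\partial:E'\to\partial E'$, extended by zero. Then
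\begin{equation}\label{eq:side}
\mathsf{si}=0,\qquad\mathsf{ps}=0,\qquad\mathsf s^2=0,\qquad\theta\mathsf s\iota=0,
\end{equation}
the last identity holding for degree reasons. By our choices,
\begin{equation}\label{eq:comparable}
\mathsf s\iota\theta\mathsf s=0\quad\text{if $r$ and $r'$ are comparable}.
\end{equation}

Contract $E_\nu$ onto $H_\nu$ by the homotopy $\mathsf S=\sum\pm(\mathsf{ip})^{\otimes a}\otimes\mathsf s\otimes1^{\otimes b}$. The homological perturbation lemma (see e.g.~\cite{Cra}) shows that $\mathcal X$ is homotopy equivalent to $\bigoplus H_\nu$ with the differential
\[
\sum_{v\ge1}\pm\,\mathsf p\,\delta(\mathsf S\delta)^{v-1}\,\mathsf i .
\]
The sum is finite because each $\nu_r$ changes in only one direction. Expand every $\delta$ into moves and every $\mathsf S$ into its summands, and let $f$ be a non-zero term. It involves $v$ moves and $v-1$ copies of~$\mathsf s$.

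Draw $f$ as a planar string diagram whose vertices are the moves, whose strings are the tensor factors and whose regions are labeled by indices. A bounded region would correspond to an index which is inserted and later deleted. This is impossible, so the diagram is a forest. By~\eqref{eq:side}, a string joining two moves carries at most one~$\mathsf s$, and then no~$\mathsf{ip}$, while a string with a free end carries no~$\mathsf s$. A forest on $v$ vertices has at most $v-1$ inner edges. Therefore the moves form a single tree, and every string joining two moves carries exactly the operator~$\mathsf s$. By the last identity in~\eqref{eq:side}, no two $\epsilon$-moves are adjacent in this tree.

If the tree has no deletions or insertions, then $f$ is of the first kind. Otherwise, regard the $\epsilon$-moves as marks on the edges of a planar trivalent tree with $p$ inputs and $q$ outputs. Each edge has at most one mark. This tree is dual to a triangulation of the polygon in the statement. Attach an edge to~$r$ if the dual edge is marked by an $\epsilon$-move at~$r$. Property~(a) counts the moves which precede a deletion or follow an insertion. A marked diagonal carries $\mathsf s\iota\theta\mathsf s$, so (b) follows from~\eqref{eq:comparable}. A marked input carries $\mathsf s\iota\theta\mathsf i$ and a marked output carries $\mathsf p\iota\theta\mathsf s$, which gives~(c).
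\end{proof}

\subsection{Key result}
Let $\Gamma$ be the graph whose vertices are the equivalence classes of pairs with types in~$K$, two classes being joined if $H(\alpha,\beta)=0$. For such pairs $E(\alpha,\beta)$ and $E(\beta,\alpha)$ are contractible. So by~\eqref{eq:model} both $T_\alpha T_\beta$ and $T_\beta T_\alpha$ act by
\[
[(P_\alpha\otimes Q_\alpha)\oplus(P_\beta\otimes Q_\beta)\to Z].
\]
In view of~(Z4), the group $R(\Gamma)$ therefore acts on isomorphism classes in~$\mathcal K$, a generator $t_\alpha$ of type~$k$ acting as~$T_\alpha^{d_k}$.

\begin{theorem}\label{thm:key}
Let $\dd$ be non-resonant, $x\in R(\Gamma)$ and $g\in\Br_J(M)$. If $xgP_o\simeq P_o$, then $x=1$.
\end{theorem}
\begin{proof}
Suppose that $x\ne1$. A reduced expression for~$x$ acts as $T_{\alpha_1}^{n_1}\cdots T_{\alpha_N}^{n_N}$, where $n_r$ is a non-zero multiple of $d_k$ if $r$ has type~$k$. Put $\alpha_0=(1,o')$ and $\alpha_{N+1}=(g,o)$. Then $\mathcal X\simeq e_{o'}P_o=0$. To get a contradiction, we find a non-zero direct summand $U$ of $\bigoplus H_\nu$ such that every map~$f$ of Lemma~\ref{lem:polygon} vanishes on~$U$ and has zero projection to~$U$.

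Call $k\in K$, and any index of type~$k$, \emph{strong} if $m_{jk}=3$ for some $j\in J$, and \emph{weak} otherwise. Since $\dd$ is non-resonant,
\[
|n_r|\ge4\ \text{ if $r$ is strong},\qquad |n_r|\ge2\ \text{ if $r$ is weak}.
\]
By~\eqref{eq:euler} and Lemma~\ref{lem:roots}(a),
\begin{equation}\label{eq:weak}
\chi(H(\alpha,\beta))\notin\{0,1\}\quad\text{if $\alpha$ and $\beta$ have the same weak type}.
\end{equation}

\smallskip\noindent\emph{Step 1. The choice of~$U$.}
A \emph{chain} is a subset of $\{0,\dots,N+1\}$ which contains $0$ and $N+1$ and in which $H(\alpha_r,\alpha_{r'})\ne0$ for all consecutive $r<r'$. Thus $H_\nu\ne0$ if and only if $S(\nu)$ is a chain. For $w\in W_J$ and $k\in K$, both $(a_o,wa_k)$ and $(a_{o'},wa_k)$ equal minus the sum of the coordinates of~$wa_k$, which is non-zero. So $\{0,1,N+1\}$ is a chain by~\eqref{eq:euler}.

Let $r^-<r<r^+$ be consecutive in a chain. We say that $r$ is \emph{bad} in this chain if
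\[
n_r>0\ \text{ and }\ r^-\preceq r\preceq r^+,\qquad\text{or}\qquad n_r<0\ \text{ and }\ r^+\preceq r\preceq r^-.
\]
Among the chains of maximal cardinality choose one, $S$, with the fewest bad elements. Let $\mu$ be the state with $S(\mu)=S$ and $\mu_r=|n_r|$ for $r\in S\setminus\{0,N+1\}$.

Consecutive elements $r<r'$ of $S$ have inequivalent pairs. Otherwise, since the expression is reduced, some index between them could be added to~$S$. By Lemma~\ref{lem:order}, at most one of the maps $H(\theta)$, $H(\iota)$ for $H(\alpha_r,\alpha_{r'})$ is then non-zero. In particular, all maps of the first kind to or from $H_\mu$ vanish.

If $r$ and $r'$ have the same weak type, then by~\eqref{eq:weak} neither $H(\theta)$ nor $H(\iota)$ is an isomorphism. Hence we can write $H(\alpha_r,\alpha_{r'})=U_r\oplus U_r'$, where $U_r\ne0$, $H(\theta)$ vanishes on~$U_r$, and the image of $H(\iota)$ lies in~$U'_r$. In all other cases put $U_r=H(\alpha_r,\alpha_{r'})$. Let $U=\bigotimes_rU_r$, a non-zero direct summand of~$H_\mu$.

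\smallskip\noindent\emph{Step 2. Elimination of weak vertices.}
Suppose that a map $f:H_\mu\to H_{\nu'}$ of the second kind is non-zero on~$U$, and consider its polygon. Since $S(\nu')$ is a chain, $q\le p$, and so $p\ge2$.

Every $b_i$ with $0<i<p$ has a diagonal attached to it. Indeed, a strong $b_i$ has at least three attached edges, of which at most two are sides. A weak $b_i$ has at least one attached edge, which is not a side by Lemma~\ref{lem:polygon}(b),(c) and the choice of~$U$. It follows that no diagonal has the form $b_ib_{i'}$, because one with the least $|i-i'|$ would cut off a triangle whose middle vertex lies on no diagonal. In particular, $q\ge2$.

For each weak $b_i$ with $0<i<p$, choose a diagonal $b_ic_j$ attached to it, and call it a \emph{rung}. Its ends have the same weak type, so by~\eqref{eq:weak} they may be consecutive in a chain. Call the rung \emph{forward} if $b_i<c_j$ and \emph{backward} if $c_j<b_i$. Regard the vertex $b_0$ as a degenerate forward rung and $b_p$ as a degenerate backward rung. The rungs do not cross, so they are linearly ordered from $b_0$ to~$b_p$, and some forward rung is immediately followed by a backward one. These two cut out a triangulated subpolygon bounded by increasing paths
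\[
b_i<b_{i+1}<\dots<b_{i'},\qquad b_i<c_j<c_{j+1}<\dots<c_{j'}<b_{i'},
\]
where $0<j\le j'<q$. (For degenerate rungs, $j=1$ and $j'=q-1$, respectively.)

We pass to this subpolygon and rename its two paths $b_0,\dots,b_p$ and $c_0,\dots,c_q$. Then $q\ge2$, and replacing the first path by the second turns $S$ into a chain~$S'$. For $0<j<q$ we have $n_{c_j}<0$. For $0<i<p$ we have $n_{b_i}>0$ and $b_i$ is strong, so at least three edges of the subpolygon are attached to~$b_i$.

\smallskip\noindent\emph{Step 3. Counting edges.}
The edges attached to $b_1,\dots,b_{p-1}$ are among the $p$ sides $b_ib_{i+1}$ and the $p+q-3$ diagonals. Therefore
\[
3(p-1)\le p+(p+q-3),
\]
that is, $p\le q$. By the maximality of~$S$ we get $p=q\ge2$, and every one of these sides and diagonals is attached to some $b_i$ with $0<i<p$. By Lemma~\ref{lem:polygon},
\[
b_0\preceq b_1\preceq\dots\preceq b_p,
\]
and each diagonal joins some $b_i$, $0<i<p$, to a vertex incomparable with it. Hence no diagonal ends at $b_0$ or at~$b_p$. It follows that $b_1c_1$ and $b_{p-1}c_{p-1}$ are diagonals. Their ends are incomparable, so by transitivity
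\begin{equation}\label{eq:ends}
c_1\not\preceq b_0,\qquad b_p\not\preceq c_{p-1}.
\end{equation}

Now compare $S$ and~$S'$, which have the same cardinality. All of $b_1,\dots,b_{p-1}$ are bad in~$S$, whereas $c_1$ is not bad in~$S'$ by~\eqref{eq:ends}. If $b_0$ is bad in~$S'$, then $n_{b_0}>0$ by~\eqref{eq:ends}. As $b_0\preceq b_1$, it is then bad in~$S$ as well. The same holds for~$b_p$, and all other elements keep their neighbors. So $S'$ has fewer bad elements than~$S$, a contradiction. Thus every $f$ vanishes on~$U$.

\smallskip\noindent\emph{Step 4. Incoming maps.}
Suppose that a map $f:H_\nu\to H_\mu$ of the second kind has non-zero projection to~$U$. This time the path $c_0,\dots,c_q$ lies in~$S$, and $|n_{c_j}|-1$ edges are attached to~$c_j$ for $0<j<q$. On an attached side $c_jc_{j+1}$ the map $f$ factors through~$H(\iota)$. So $c_{j+1}\preceq c_j$ by Lemma~\ref{lem:order}(b), and the ends of this side are not weak by the choice of~$U$. These are the hypotheses used in Steps 2 and~3, with the two paths interchanged and with $\preceq$ and the signs of all~$n_r$ reversed. This reversal preserves incomparability and the definition of a bad element. So Steps 2 and~3 again give a contradiction.
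\end{proof}

\section{Tits homomorphisms of Artin groups}\label{sec:groups}

\subsection{Proof of Theorem~\ref{thm:A}}\label{subs:raag}
Let $\dd$ be non-resonant. If $\alpha=(g,k)$ and $\beta=(g',k)$ are equivalent, then $T_\alpha=T_\beta$ by~(Z4) and Theorem~\ref{thm:faithful}. Hence $g^{-1}g'\in\Br_{J_k}(M)$ by Lemma~\ref{lem:central}(a). Conversely, $T_jP_k=P_k$ for $j\in J_k$. So the vertex set of $\Gamma$ is
\begin{equation}\label{eq:cosets}
\bigsqcup_{k\in K}\Br_J(M)/\Br_{J_k}(M),
\end{equation}
and $\Br_J(M)$ acts on $\Gamma$ by left multiplication. If $\alpha$ and $\beta$ are joined in~$\Gamma$, then $T_\alpha$ and $T_\beta$ commute, again by Theorem~\ref{thm:faithful}. We obtain a surjective homomorphism
\begin{equation}\label{eq:iso}
R(\Gamma)\rtimes\Br_J(M)\to G_\dd,\qquad t_{(g,k)}\mapsto gT_k^{d_k}g^{-1},
\end{equation}
which is the identity on $\Br_J(M)$. It is injective by Theorem~\ref{thm:key}. In particular, it identifies the vertices of $\Gamma$ with~$\Omega$, and the edges of $\Gamma$ with the pairs of distinct commuting elements of~$\Omega$. This proves all assertions for non-resonant~$\dd$.

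Suppose now that $m_{jk}=3$, $d_j=1$ and $d=d_k\in\{2,3\}$. Put $t_r=T_j^rT_k^dT_j^{-r}\in\Omega$. The braid relation of length~$2d$ between $T_j$ and $T_k^d$ reads
\[
t_0t_1\cdots t_{d-1}=t_1t_2\cdots t_d.
\]
Since $T_j^d$ and $T_k^d$ do not commute (\cite{CP}), we have $t_0\ne t_d$. So this relation fails in the free abelian group on~$\Omega$, and it is not a consequence of commutations.\qed

\begin{remark}
If $J=\emptyset$, then $\Gamma$ has vertex set~$I$ and edges $\{i,j\}$ with $m_{ij}=2$, so \eqref{eq:iso} is defined without Theorem~\ref{thm:faithful}. In that case Theorem~\ref{thm:key} alone recovers the theorem of Crisp and Paris.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:B}}\label{subs:forks}
Since $\dd$ is non-resonant, the only defining relations of $\Br(M(\dd))$ which involve $\wh T_k$, $k\in K$, are its commutations with the $\wh T_i$ such that $m_{ik}=2$. Let $\Gamma_0$ be the graph on~\eqref{eq:cosets} whose edges join the classes of $(g,k)$ and $(g,l)$ for $g\in\Br_J(M)$ and $m_{kl}=2$. Comparing presentations, we get
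\[
\Br(M(\dd))\cong R(\Gamma_0)\rtimes\Br_J(M).
\]
As \eqref{eq:iso} is an isomorphism and $\Gamma_0\subset\Gamma$, the homomorphism $\Td$ is injective if and only if $\Gamma_0=\Gamma$.

Up to the action of $\Br_J(M)$, an edge of $\Gamma$ joins $(1,l)$ and $(g,k)$. If $k\ne l$, then this edge lies in $\Gamma_0$ by Lemma~\ref{lem:central}(b). If $k=l$, then $(a_k,\bar ga_k)=0$ by~\eqref{eq:euler}, and Lemma~\ref{lem:roots}(b) gives a fork at $k$ in~$J$. Thus $\Gamma_0=\Gamma$ when there are no forks.

Conversely, let $1=k,2,\dots,n$ be the vertices of a fork, and put $g=T_{n-2}\cdots T_2$ and $v=gT_1$. The braid relations give
\[
(T_ig)\,T_1\,(T_ig)^{-1}=v^{-1}T_iv,\qquad i\in\{n-1,n\}.
\]
The $d_k$th powers of these two elements are distinct and commute. So $\Gamma$ has an edge between two vertices of type~$k$, while $\Gamma_0$ has none.\qed

\section{Tits homomorphisms of Artin monoids}\label{sec:monoids}

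\subsection{Left divisors and top levels}
We adapt the method of Brav and Thomas~\cite{BT} for reading off left divisors from a complex. For $X\in\mathcal K$ and $i\in I$, let $h_i(X)$ be the largest level which occurs in the cohomology of~$e_iX$, or $-\infty$ if this cohomology is zero. Put
\[
h(X)=\max_{i\in I}h_i(X),\qquad D(X)=\{i\in I:h_i(X)=h(X)\}.
\]
For instance, $h(P_k)=2$ and $D(P_k)=\{k\}$ for $k\in I$.

\begin{lemma}\label{lem:levels}
\begin{enmalph}
\item $h_i(T_iX)=h_i(X)+1$ and $h(T_iX)\ge h(X)$.
\item Let $i\ne s$, $1\le r<m_{is}$ and $X=\brd{T_iT_s}{r}Y$ with $h(Y)>-\infty$. Write $\{i,s\}=\{a,b\}$, where $T_b$ is the last letter of the alternating word. If $s\in D(X)$, then $a\in D(Y)$.
\end{enmalph}
\end{lemma}
\begin{proof}
The equality in~(a) follows from~(Z2). For $j\ne i$, the complex $e_jT_iX$ is the cone of $Z_{ji}\otimes e_iX\to e_jX$. Hence $h_j(X)\le\max(h_j(T_iX),h_i(X)+1)\le h(T_iX)$.

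For~(b), let $C_r=Q_s\otimes_Z\TT_i\otimes_Z\TT_s\otimes_Z\cdots$, with $r$ twists. Let the objects $F_r$ be those of the pair~$\{i,s\}$. We claim that
\[
C_r\simeq[F_r\otimes Q_b\la r\ra\to F_{r-1}\otimes Q_a\la r-1\ra]
\]
in cohomological degrees $-r$ and $1-r$. This is clear for $r=1$. Suppose that it holds for some $r\le m_{is}-2$, so that $F_r\ne0$. Like $Q_s$, the complex $C_r$ is indecomposable. Therefore the differential $F_r\otimes V_{ba}\to F_{r-1}\epsilon_a$ of $C_re_a$ is onto, since a complement to its image would split off a summand of~$C_r$. By~\eqref{eq:fusion}, the cohomology of $C_re_a$ is $F_{r+1}\oplus F_{r-1}e_a$. In $C_{r+1}$, which is the cone of $C_re_a\otimes Q_a\to C_r$, the two copies of $F_{r-1}\otimes Q_a$ cancel. This proves the claim.

Both terms of $C_r$ are generated in level zero, and $e_sX=C_r\otimes_ZY$. So
\[
h(X)=h_s(X)\le\max(h_a(Y),h_b(Y)).
\]
By~(a), $h_b(Y)<h(T_bY)\le h(X)$ and $h(Y)\le h(X)$. Hence $h_a(Y)=h(Y)$.
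\end{proof}

\begin{lemma}\label{lem:descent}
Let $L\subset I$, $k\in I\setminus L$, $u\in\Br_L^+(M)$ and $s\in D(uP_k)$.
\begin{enmalph}
\item If $s\in L$, then $u$ is left divisible by~$T_s$.
\item If $s\notin L$, then $s=k$ and $u\in\Br^+_{L_k}(M)$.
\end{enmalph}
\end{lemma}
\begin{proof}
We use induction on the length of~$u$, the case $u=1$ being clear. Write $u=T_iu'$.

In~(a) we may assume that $i\ne s$. Suppose that $u$ is left divisible by $\brd{T_iT_s}{r}$ with $1\le r<m_{is}$. Then Lemma~\ref{lem:levels}(b) and the induction hypothesis give the same for $r+1$. So $m_{is}<\infty$ and $u$ is left divisible by $\brd{T_iT_s}{m_{is}}=\brd{T_sT_i}{m_{is}}$.

In~(b), Lemma~\ref{lem:levels}(b) with $r=1$ gives $s\in D(u'P_k)$. By induction, $s=k$ and $u'\in\Br^+_{L_k}(M)$, so $uP_k\simeq T_iP_k$. Suppose that $m_{ik}\ge3$. Then $h_i(T_iP_k)=2$. On the other hand, $\epsilon_k$ is a boundary in $e_kT_iP_k=[Z_{ki}\otimes Z_{ik}\to Z_{kk}]$, so $h_k(T_iP_k)\le1$. This contradicts $k\in D(uP_k)$. Hence $i\in L_k$.
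\end{proof}

The next lemma shows that the commutations produced by forks never apply to positive words.

\begin{lemma}\label{lem:orth}
Let $k,l\in K$ and $u\in\Br_J^+(M)$, and suppose that $e_luP_k$ is acyclic. Then $m_{kl}=2$ and $u=u'u''$ with $u'\in\Br^+_{J_l}(M)$, $u''\in\Br^+_{J_k}(M)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order}(c), $k\ne l$. Since $e_lT_jX=e_lX$ for $j\in J_l$, we may assume that no such $T_j$ is a left divisor of~$u$. Pick $s\in D(uP_k)$. If $s\notin J$, then $u\in\Br^+_{J_k}(M)$ by Lemma~\ref{lem:descent}(b). In that case $Z_{lk}\simeq e_luP_k$ is zero and we are done.

Suppose that $s\in J$. By Lemma~\ref{lem:descent}(a), $T_s$ is a left divisor of~$u$, so $m_{ls}\ge3$. As $e_luP_k$ is acyclic, $T_luP_k\simeq uP_k$. Lemma~\ref{lem:descent}(a) with $L=J\cup\{l\}$ now shows that $T_s$ is a left divisor of~$T_lu$. By \S\ref{subs:artin}, so is $T_lT_sT_l$. Then $T_sT_l$ is a left divisor of $u\in\Br_J^+(M)$, which is impossible because $l\notin J$.
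\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{subs:inj}
We identify $\Br_J^+(M(\dd))$ with $\Br^+_J(M)$. A word representing $x\in\Br^+(M(\dd))$ has the form
\[
u_0\wh T_{k_1}u_1\cdots\wh T_{k_N}u_N,\qquad u_r\in\Br_J^+(M),\ k_r\in K.
\]
Put $\alpha_r=(u_0\cdots u_{r-1},k_r)$, and call the positive word $t_{\alpha_1}\cdots t_{\alpha_N}$ in the generators of $R(\Gamma)$ its \emph{shadow}. Then $\Td(x)$ acts on isomorphism classes in~$\mathcal K$ as $t_{\alpha_1}\cdots t_{\alpha_N}\,u_0\cdots u_N$.

Every commutation of the shadow lifts to $\Br^+(M(\dd))$. Indeed, suppose that $H(\alpha_r,\alpha_{r+1})=0$, and put $l=k_r$, $k=k_{r+1}$. Then $e_lu_rP_k$ is acyclic, so Lemma~\ref{lem:orth} gives $u_r=u'u''$ and
\[
\wh T_lu_r\wh T_k=u'\wh T_k\wh T_lu''.
\]
The shadow of the new word is obtained from the old one by interchanging $t_{\alpha_r}$ and~$t_{\alpha_{r+1}}$.

Let $\Td(x)=\Td(y)$. We show that $x=y$ by induction on the length of~$x$. By Theorem~\ref{thm:key}, the shadows of any two words for $x$ and~$y$ are equal in~$R(\Gamma)$. They are therefore related by commutations, and we may choose words with identical shadows. If the shadows are empty, then $x,y\in\Br_J^+(M)$ and $x=y$. Otherwise $x=u_0\wh T_k\cdots$ and $y=v_0\wh T_k\cdots$, where $u_0,v_0\in\Br^+_J(M)$ and $u_0P_k\simeq v_0P_k$. Pick $s\in D(u_0P_k)$ and apply Lemma~\ref{lem:descent}. If $s\in J$, then $T_s$ is a left divisor of $u_0$ and of~$v_0$. If $s\notin J$, then $s=k$ and both $u_0$ and $v_0$ commute with~$\wh T_k$. In either case $x=\wh T_sx'$ and $y=\wh T_sy'$. By cancellativity $\Td(x')=\Td(y')$, so $x'=y'$ by induction.\qed

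\subsection{Proof of Theorem~\ref{thm:D}}\label{subs:res}
In case~(a) the matrix $M(\dd)$ has affine type $\tilde C_2$ if $n=3$ and $\tilde B_{n-1}$ if $n\ge4$. In case~(b) it has type~$\tilde G_2$. So $\Br^+(M(\dd))$ has trivial center by \S\ref{subs:artin}. To disprove injectivity, it thus suffices to find a non-trivial central element of $\Br^+(M)$ in the image of~$\Td$.

\begin{lemma}
\begin{enmalph}
\item In $\Br^+(D_n)$, $n\ge3$, we have
\[
\big((T_1^2T_2\cdots T_{n-2}T_{n-1})(T_1^2T_2\cdots T_{n-2}T_n)\big)^{n-1}=T_{w_\circ}^2.
\]
\item In $\Br^+(A_3)$ we have $(T_1^3T_2T_1^3T_2T_3)^4=T_{w_\circ}^6$.
\end{enmalph}
\end{lemma}
\begin{proof}
For~(a), let $\sigma$ be the diagram automorphism interchanging $n-1$ and~$n$. We work in $\Br(D_n)\rtimes\la\sigma\ra$ and put $\gamma=T_1\cdots T_{n-1}\sigma$. The left hand side is $(T_1\gamma)^{2n-2}$. Since $\gamma T_i=T_{i+1}\gamma$ for $i\le n-2$, the element $T_1\gamma$ is conjugate to $T_{n-1}\gamma$, and hence to $\gamma T_{n-1}=T_1\cdots T_n\sigma$. Now $\sigma$ commutes with $T_1\cdots T_n$, and the Coxeter number is $2n-2$. So $(T_1\gamma)^{2n-2}$ is conjugate to the central element $T_{w_\circ}^2$ and therefore equals it.

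For~(b), let $z=(T_1^2T_2)^2$, which commutes with $T_1$ and~$T_2$. Then
\[
T_1^3T_2T_1^3T_2T_3=zT_1T_2^{-1}T_1T_2T_3=zT_1^2T_2T_3T_1^{-1},
\]
and this element is conjugate to $T_1T_2T_3z$. By the standard identity $T_{w_\circ}^2=T_3T_2T_1^2T_2T_3z$, the latter equals $(T_3T_2T_1)^{-1}T_{w_\circ}^2$. Its fourth power is the central element $T_{w_\circ}^{-2}T_{w_\circ}^8$.
\end{proof}

It remains to restrict the homomorphism in Theorem~\ref{thm:D}(a) to a proper subset of~$I$. The connected component of that subset which contains~$1$, if there is one, is a path with end~$1$. So the restriction is a direct product of identity maps and at most one Tits homomorphism $\Br^+(B_m)\to\Br^+(A_m)$. The latter is injective by~\cite{Cri} (and trivially so for $m=1$).\qed

\begin{thebibliography}{99}

\bibitem{BGL} A.~Berenstein, J.~Greenstein and J.-R.~Li, \emph{Hecke and Artin monoids and their homomorphisms}, arXiv:2405.18821.

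\bibitem{BGL2} A.~Berenstein, J.~Greenstein and J.-R.~Li, \emph{Artin monoids, their homomorphisms and twins}, arXiv:2606.26776.

\bibitem{BP} M.~Blufstein and L.~Paris, \emph{Parabolic subgroups inside parabolic subgroups of Artin groups}, Proc. Amer. Math. Soc. \textbf{151} (2023), 1519--1526.

\bibitem{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011), 1005--1017.

\bibitem{BrSa} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem{ChP} R.~Charney and L.~Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. \textbf{46} (2014), 1248--1255.

\bibitem{Cra} M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{Cri} J.~Crisp, \emph{Injective maps between Artin groups}, Geometric group theory down under (Canberra, 1996), de Gruyter, Berlin, 1999, 119--137.

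\bibitem{CP} J.~Crisp and L.~Paris, \emph{The solution to a conjecture of Tits on the subgroup generated by the squares of the generators of an Artin group}, Invent. Math. \textbf{145} (2001), 19--36.

\bibitem{HL} E.~Heng and A.~M.~Licata, \emph{Stability conditions and Artin--Tits groups}, arXiv:2412.15919.

\bibitem{HK} R.~S.~Huerfano and M.~Khovanov, \emph{A category for the adjoint representation}, J. Algebra \textbf{246} (2001), 514--542.

\bibitem{Hum} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{JS} K.~Jankiewicz and K.~Schreve, \emph{Right-angled Artin subgroups of Artin groups}, J. Lond. Math. Soc. \textbf{106} (2022), 818--854.

\bibitem{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem{Ko} T.~Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. \textbf{22} (2012), 1541--1590.

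\bibitem{Lo} M.~L\"onne, \emph{Presentations of subgroups of the braid group generated by powers of band generators}, arXiv:0904.1469.

\bibitem{OAI} OpenAI, \emph{Parabolic intersections in Artin groups}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{Par} L.~Paris, \emph{Artin monoids inject in their groups}, Comment. Math. Helv. \textbf{77} (2002), 609--637.

\bibitem{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\end{thebibliography}

\end{document}
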